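\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}

\title{The topology of warped $AdS_6$ solutions\\ of type IIB supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Riemann surface underlying a regular supersymmetric $AdS_6$ solution of type IIB supergravity is a disc, which answers a question of D'Hoker, Gutperle and Uhlemann. This remains true in the presence of seven-branes and of arbitrary duality monodromy. Without seven-branes, the known solutions turn out to be the only ones.
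\end{abstract}

\section{Introduction}

Supersymmetric $AdS_6$ solutions of type IIB supergravity provide holographic duals of five-dimensional superconformal field theories. Such a solution is a warped product of $AdS_6\times S^2$ over a Riemann surface~\cite{AFPRT}. D'Hoker, Gutperle, Karch and Uhlemann~\cite{DGKU} found its general local form in terms of two holomorphic functions.

The global problem was taken up by D'Hoker, Gutperle and Uhlemann~\cite{DGU2}. They constructed solutions on the disc, using an ansatz which consists of a reflection condition along the boundary and of simple poles representing five-branes. They set up the corresponding equations on the annulus and on surfaces of higher topology, found no solutions there, and left their existence open. Solutions with seven-branes~\cite{DGU3}, with an orientifold seven-plane~\cite{Uh} and with an orbifold point~\cite{ABKU} were found later, all of them on the disc. We prove that no other surface can occur, and that the ansatz is a consequence of regularity.

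The local data of~\cite{DGKU} are as follows. A \emph{solution} on a Riemann surface consists of a positive function $G$ and of locally defined pairs of holomorphic functions $(A_+,A_-)$ such that, in a local coordinate $w$,
\begin{equation}\label{Eq_Local}
\kappa^2:=|A_-'|^2-|A_+'|^2>0,\qquad
\partial_wG=(\bar A_+-A_-)A_+'+(A_+-\bar A_-)A_-'.
\end{equation}
On overlaps, the pairs differ by \emph{duality transformations}
\begin{equation}\label{Eq_Duality}
(A_+,A_-)\mapsto (uA_+-vA_-+c,\ -\bar vA_++\bar uA_-+\bar c),\qquad |u|^2-|v|^2=1.
\end{equation}
These preserve~\eqref{Eq_Local}. By the \emph{monodromy} along a loop we mean the linear part, an element of $SU(1,1)$, of the resulting transformation. The identity counts as unipotent.

Let $\Sigma$ be a compact connected Riemann surface, possibly with boundary, and let $\Sigma^\circ$ be its interior. Fix finite sets $P\subset\Sigma^\circ$ and $Q\subset\partial\Sigma$. A solution on $\Sigma^\circ\setminus P$ is called \emph{regular} if $A_\pm$ are of class $C^1$ up to $\partial\Sigma\setminus Q$ and
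\begin{equation}\label{Eq_Boundary}
\kappa^2=0,\qquad G=0\qquad\text{on }\partial\Sigma\setminus Q.
\end{equation}
These are the boundary conditions of~\cite{DGKU,DGU2}, which make the two-sphere shrink. Nothing is assumed at the points of $P\cup Q$; in particular, essential singularities are allowed.

\begin{thm}\label{Thm_Main}
For a regular solution, the function $G$ extends continuously to $\Sigma$ and the differentials $dA_\pm$ have at most simple poles at $Q$. In a coordinate centred at $p\in P$ we have
\begin{equation}\label{Eq_TwoTypes}
\kappa^2=|w|^{2\mu-2}(C+o(1))\quad\text{or}\quad
\kappa^2=-|w|^{2\mu-2}\log|w|\,(C+o(1)),
\end{equation}
where $C>0$ and $\mu=\mu_p>0$. If the monodromy at $p$ is unipotent, then $\mu_p$ is an integer.

Assume that $\mu_p=1$ at every $p\in P$ with unipotent monodromy. Then:
\begin{itemize}
\item[(i)] $\Sigma$ is a disc.
\item[(ii)] $G$ has exactly one local maximum, and every puncture other than this point has unipotent monodromy.
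\item[(iii)] If $P=\varnothing$ and $\Sigma^\circ$ is identified with the upper half-plane so that $\infty\notin Q$, then
\begin{equation}\label{Eq_DGU}
A_+=c_++\sum_{\ell=1}^Lq_\ell\log(w-r_\ell),\qquad
A_-=c_--\sum_{\ell=1}^L\bar q_\ell\log(w-r_\ell).
\end{equation}
Here $L\ge3$, the $r_\ell$ are distinct and real, the $q_\ell$ are non-zero with sum zero, all $L-2$ zeros of $dA_+$ lie in the upper half-plane, and
\begin{equation}\label{Eq_Constraints}
\im\Bigl[\bar q_\ell\Bigl(c_+-\bar c_-+2\sum_{k\ne\ell}q_k\log|r_\ell-r_k|\Bigr)\Bigr]=0
\qquad\text{for all }\ell.
\end{equation}
\end{itemize}
\end{thm}

The solutions in (iii) are those of~\cite{DGU2}, and the $q_\ell$ are the five-brane charges. The assumption on $\mu_p$ only excludes branch points, at which the metric $\kappa^2|dw|^2$ has cone angle $4\pi,6\pi,\dots$ It holds at the seven-branes of~\cite{DGU3} and cannot be dropped, see Example~\ref{Ex_Covers}. The monodromies need not commute. An orientifold seven-plane has non-unipotent monodromy, and so has a seven-brane with non-trivial monodromy of finite order. By (ii), a solution contains at most one such source in total.

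The proof rests on viewing $\kappa^2|dw|^2$ as a special K\"ahler metric. Its period map takes values in the hyperbolic plane, and this, together with the positivity of $G$, controls the singularities. In its flat coordinates $G$ is strictly concave, and this controls the topology.

\section{Solutions in local coordinates}

Write $w=x+iy=re^{i\theta}$ and put
\[
W=A_++\bar A_-,\qquad Z=A_+-\bar A_-,\qquad \lambda=A_+'/A_-'.
\]
The function $\lambda$ is holomorphic with values in the unit disc, and
\begin{equation}\label{Eq_Lambda}
\kappa^2=(1-|\lambda|^2)|A_-'|^2,\qquad \partial_wG=A_-'(Z+\lambda\bar Z).
\end{equation}
Under~\eqref{Eq_Duality} we have $W\mapsto uW-v\bar W+2c$ and $Z\mapsto uZ+v\bar Z$, while $\lambda$ changes by an automorphism of the disc.

\begin{prop}\label{Prop_Concave}
For any solution, $\Delta G=-4\kappa^2$ and
\begin{equation}\label{Eq_dG}
dG=2\re(\bar Z\,dW).
\end{equation}
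The Jacobian of $W$ equals $-\kappa^2$, and in the real coordinates $(\re W,\im W)$
\[
\Hess G=-2\kappa^2|dw|^2,\qquad \det\Hess G=4.
\]
In particular, every critical point of $G$ is a non-degenerate local maximum.
\end{prop}
\begin{proof}
The first two identities follow directly from~\eqref{Eq_Local}. Both $W$ and $Z$ have Jacobian $|A_+'|^2-|A_-'|^2$. By~\eqref{Eq_dG}, the gradient of $G$ in the coordinates $(\re W,\im W)$ is $2Z$, which gives the determinant. As a quadratic form, the Hessian is $2\re(d\bar Z\,dW)=2|dA_+|^2-2|dA_-|^2$.
\end{proof}

\begin{rem}
This is the classical description of the equation $\det\Hess G=\mathrm{const}$ by holomorphic functions, see J\"orgens~\cite{Jo}. Its relation to special K\"ahler geometry is explained in~\cite{BC}. In the terminology of~\cite{Fr}, the functions
\[
\xi=A_++A_-,\qquad \eta=i(A_--A_+)
\]
are conjugate special coordinates. Duality transformations act on $(\xi,\eta)$ by $SL(2,\mathbb R)$ and by real translations. We have $W=\re\xi+i\re\eta$ and $Z=-\im\eta+i\im\xi$. The period $\tau=\eta'/\xi'=i(1-\lambda)/(1+\lambda)$ lies in the upper half-plane, and
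\begin{equation}\label{Eq_Tau}
\kappa^2=\im\tau\,|\xi'|^2,\qquad \partial_wG=\xi'(\tau\im\xi-\im\eta).
\end{equation}
\end{rem}

We first determine the behaviour at the boundary.

\begin{prop}\label{Prop_Boundary}
Consider a solution on the half-disc $D^+=\{|w|<1,\ y>0\}$. Assume that $A_\pm$ are of class $C^1$ up to $I=(-1,0)\cup(0,1)$ and that $\kappa^2=G=0$ on $I$. Then $dG\ne0$ on $I$. The functions $A_\pm'$ extend holomorphically to the punctured unit disc, where
\begin{equation}\label{Eq_Reflection}
A_-'(w)=-\overline{A_+'(\bar w)},
\end{equation}
and they have at most simple poles at the origin. If $q$ is the residue of $A_+'$, then $Z-2q\log r$ has a limit $Z_0$ at the origin, and
\[
\im(\bar qZ_0)=0,\qquad G=O(r|\log r|).
\]
\end{prop}
\begin{proof}
Since $G$ is positive and superharmonic, Hopf's lemma gives $\partial_yG>0$ on $I$. Thus the kernel of $dG$ at a point of $I$ is the tangent line of $I$. By~\eqref{Eq_dG} it contains the kernel of $dW$, which is non-zero because $\kappa^2=0$. Hence $\partial_xW=A_+'+\overline{A_-'}=0$ on $I$. The Schwarz reflection principle now provides the extension and~\eqref{Eq_Reflection}.

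Let $\Gamma$ be the Green function of $D^+$ with pole at $i/2$. On $D^+\cap\{r<1/4\}$ it is bounded below by a positive multiple of $y$. The Riesz decomposition of $G$ shows that $\int_{D^+}\Gamma\kappa^2<\infty$. The function $1-|\lambda|^2$ is also positive and superharmonic, so away from $i/2$ it dominates a positive multiple of $\Gamma$. By~\eqref{Eq_Lambda}, the function $y^2|A_-'|^2$ is therefore integrable over $D^+\cap\{r<1/4\}$. As $|A_+'|<|A_-'|$ on $D^+$, equation~\eqref{Eq_Reflection} yields
\[
\int_{0<r<1/4}y^2|A_-'|^2\,dx\,dy<\infty.
\]
Expand $A_-'=\sum_{n\in\mathbb Z} a_nw^n$. The coefficient of $e^{in\theta}$ in $2iyA_-'=(w-\bar w)A_-'$ is $r^n(a_{n-1}-a_{n+1}r^2)$, and it must be square integrable with respect to $r\,dr$. For $n\le-1$ this forces $a_{n-1}=0$. Thus the poles are at most simple.

We can now write $A_+=q\log w+h(w)$, where $h$ is holomorphic at the origin. By~\eqref{Eq_Reflection} there is a constant $b$ such that
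\[
W=2iq\theta+h(w)-h(\bar w)+b,\qquad Z=2q\log r+h(w)+h(\bar w)-b.
\]
Hence $\partial_\theta W=2iq+O(r)$ and $Z=2q\log r+Z_0+O(r)$. Substituting in~\eqref{Eq_dG}, we find
\[
\partial_\theta G=4\im(\bar qZ_0)+O(r|\log r|).
\]
Since $G$ vanishes both for $\theta=0$ and for $\theta=\pi$, the constant term is zero. Integration in $\theta$ gives the bound on $G$.
\end{proof}

We turn to interior singularities.

\begin{prop}\label{Prop_Interior}
For any solution on the punctured unit disc, \eqref{Eq_TwoTypes} holds with some $\mu>0$, which is an integer if the monodromy is unipotent. The function $G$ extends to a continuous positive superharmonic function on the disc, and one of the following holds as $w\to0$:
\begin{itemize}
\item[(a)] the monodromy is unipotent and $\partial_wG=w^{\mu-1}(a+o(1))$ with $a\ne0$;
\item[(b)] $\partial_wG=-\mu^{-1}\bar w\,\kappa^2\,(1+o(1))$.
\end{itemize}
\end{prop}
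\begin{proof}
A positive superharmonic function extends superharmonically across a puncture, and the Riesz measure of the extension is locally finite. Hence
\begin{equation}\label{Eq_Area}
\int_{0<r<1/2}\kappa^2\,dx\,dy<\infty.
\end{equation}
Continue $A_\pm$ to the universal cover; all asymptotics below are taken with $\theta$ bounded. Let $M$ be the monodromy. The circles $r=\mathrm{const}$ become arbitrarily short in the hyperbolic metric of the punctured disc, and $\lambda$ does not increase hyperbolic distances. Therefore $M$ is not hyperbolic, and two cases remain.

\emph{Case 1: $M$ is elliptic or $\pm1$.} After a duality transformation, $M$ multiplies $A_+'$ by $u$ and $A_-'$ by $\bar u$, where $|u|=1$. Write $u^2=e^{2\pi i\alpha}$ with $0\le\alpha<1$. The function $w^{-\alpha}\lambda$ is single-valued and $O(r^{-\alpha})$, so it is holomorphic at the origin. If $\alpha>0$, then $\lambda\to0$. If $\alpha=0$, then $M=\pm1$ and $|\lambda(0)|<1$, so a further duality transformation achieves $\lambda(0)=0$ without changing $M$.

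Thus $\kappa^2=|A_-'|^2(1+o(1))$, and $A_-'$ is square integrable by~\eqref{Eq_Area}. It is the product of a real power of $w$ and a Laurent series, whose terms are orthogonal on circles. Hence $A_-'$ equals $w^{\mu-1}$ times a holomorphic function which does not vanish at the origin, where $\mu>0$ and $e^{2\pi i\mu}=\bar u$. This proves the first formula in~\eqref{Eq_TwoTypes}, and $\mu$ is an integer if $M=1$. Integrating, we obtain
\[
Z=Z_0-\mu^{-1}\,\overline{wA_-'}\,(1+o(1))
\]
for a constant $Z_0$. The monodromy multiplies $Z$ by $u$, so $Z_0=uZ_0$. If $Z_0\ne0$, then $M=1$ and~\eqref{Eq_Lambda} gives (a). If $Z_0=0$, then~\eqref{Eq_Lambda} gives (b).

\emph{Case 2: $M$ is parabolic.} After a duality transformation, $M$ acts by $(\xi,\eta)\mapsto\epsilon(\xi,\eta+k\xi)$, where $\epsilon=\pm1$ and $k\ne0$ is real. Then $\tau\mapsto\tau+k$. The function $\exp(2\pi i\tau/|k|)$ is single-valued, bounded and without zeros, and its winding number is the sign of $k$. It follows that $k>0$ and that $\tau-\frac{k}{2\pi i}\log w$ is holomorphic at the origin.

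By~\eqref{Eq_Tau} and~\eqref{Eq_Area}, $\xi'$ is square integrable. As before, it equals $w^{\mu-1}$ times a holomorphic function which does not vanish at the origin, where $\mu>0$ and $e^{2\pi i\mu}=\epsilon$. This proves the second formula in~\eqref{Eq_TwoTypes}, and $\mu$ is an integer if $M$ is unipotent. The functions $\xi$ and $\eta$ have limits $\xi_0$ and $\eta_0$. The vector $(\im\xi_0,\im\eta_0)$ is fixed by $M$. Hence $\im\xi_0=0$, and if $\epsilon=-1$, then also $\im\eta_0=0$.

Put $\zeta=\xi-\xi_0=\mu^{-1}w\xi'(1+o(1))$. Integration by parts gives $\eta=\eta_0+\tau\zeta+O(r^\mu)$. Since $\tau\im\zeta-\im(\tau\zeta)=-\bar\zeta\im\tau$ and $\im\tau\to\infty$, equation~\eqref{Eq_Tau} becomes
\[
\partial_wG=-\xi'\bigl(\im\eta_0+\bar\zeta\,\im\tau\,(1+o(1))\bigr).
\]
This is (a) if $\im\eta_0\ne0$, and (b) otherwise.

In all cases $|dG|=O(r^{\delta-1})$ for some $\delta>0$, so $G$ extends continuously. The extension is the superharmonic one, and it is positive by the minimum principle.
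\end{proof}

\begin{cor}\label{Cor_Index}
In case (a) the origin is not a local maximum of $G$, and the gradient of $G$ has index $1-\mu$ there. In case (b) the origin is a strict local maximum, and the index is $1$. In both cases $G$ has no critical points in a punctured neighbourhood of the origin.
\end{cor}
\begin{proof}
The gradient is $2\,\overline{\partial_wG}$, which gives the indices and the last claim. In case (a) we have $G=G(0)+\frac2\mu\re(aw^\mu)+o(r^\mu)$. In case (b) we have $r\partial_rG=2\re(w\partial_wG)<0$ for small $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
The local assertions are contained in Propositions~\ref{Prop_Boundary} and~\ref{Prop_Interior}. These also show that $G$ vanishes on all of $\partial\Sigma$ and is positive and superharmonic on $\Sigma^\circ$. As $G$ is not constant, $\partial\Sigma\ne\varnothing$.

Let $P_a\subset P$ be the set of punctures of type (a), and put
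\[
e=\sum_{p\in P_a}(\mu_p-1)\ge0.
\]
Let $t\in(0,\max G)$ be a regular value of $G$ which does not belong to $G(P)$. Then $\Sigma_t=\{G\ge t\}$ is a compact surface with smooth boundary contained in $\Sigma^\circ$, and the gradient of $G$ is transverse to $\partial\Sigma_t$. Let $K$ be a component of $\Sigma_t$. By Proposition~\ref{Prop_Concave}, Corollary~\ref{Cor_Index} and the Poincar\'e--Hopf theorem,
\begin{equation}\label{Eq_PH}
\chi(K)=n_K-\sum_{p\in P_a\cap K}(\mu_p-1),
\end{equation}
where $n_K\ge1$ is the number of local maxima of $G$ in $K$, including those at punctures.

Since $K$ is connected and has boundary, $\chi(K)\le1$, and so $n_K\le1+e$. Every compact subset of $\Sigma^\circ$ lies in a single component of $\Sigma_t$ once $t$ is small. Hence the total number $n$ of local maxima is finite. Choose $t$ so small that all of them, and all punctures, lie in $\Sigma_t$. The map $G\colon\{0<G\le t\}\to(0,t]$ is then a proper submersion, so $\Sigma^\circ$ deformation retracts onto $\Sigma_t$. Summing~\eqref{Eq_PH} over the components, we obtain for every regular solution
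\begin{equation}\label{Eq_Euler}
\chi(\Sigma)=n-e,\qquad n\ge1.
\end{equation}

Under the assumption of the theorem, $e=0$. As $\chi(\Sigma)\le1$, we conclude that $\chi(\Sigma)=n=1$. This proves (i). It also proves (ii), because a puncture with non-unipotent monodromy is of type (b).

Suppose finally that $P=\varnothing$. By (i), the functions $A_\pm$ can be chosen single-valued on the upper half-plane. Apply Proposition~\ref{Prop_Boundary} at each boundary point. The differentials $dA_\pm$ extend to meromorphic differentials on the Riemann sphere which satisfy~\eqref{Eq_Reflection} and whose poles are simple and lie in $Q$. This gives~\eqref{Eq_DGU} with $\sum q_\ell=0$. If $L\le2$, then $\kappa^2\equiv0$, so $L\ge3$.

The differential $dA_+$ has $L-2$ zeros. None of them lies in the lower half-plane, since $dA_-$ has no zeros in the upper one. At a zero on $\mathbb R\cup\{\infty\}$, both $dA_+$ and $dA_-$ would vanish, and hence so would $dG$. This contradicts Hopf's lemma. Lastly,
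\[
Z=c_+-\bar c_-+2\sum_kq_k\log|w-r_k|,
\]
so~\eqref{Eq_Constraints} is the relation $\im(\bar qZ_0)=0$ of Proposition~\ref{Prop_Boundary} at $r_\ell$.
\end{proof}

The two types of asymptotics in~\eqref{Eq_TwoTypes} were found by Haydys~\cite{Ha} for special K\"ahler metrics whose cubic form has no essential singularity. The relation with hyperbolic metrics was developed further in~\cite{HX}, and area growth is studied in~\cite{SWX}. In Proposition~\ref{Prop_Interior} the positivity of $G$ replaces any assumption on the cubic form.

\section{Convex domains and further examples}

The argument above does not need a compactification of the surface, as long as $G$ tends to zero at infinity. It therefore applies to surfaces of infinite type as well.

\begin{prop}\label{Prop_Convex}
Consider a solution on a connected Riemann surface $X$ such that $\{G\ge t\}$ is compact for all $t>0$. Then $X$ is conformally a disc, and $W$ maps $X$ diffeomorphically onto a bounded convex domain $\Omega\subset\mathbb C$. Every bounded convex domain arises in this way, and $\Omega$ determines $(X,G,A_\pm)$ up to isomorphism.
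\end{prop}
\begin{proof}
The surface $X$ is not compact, since $\Delta G<0$. By~\eqref{Eq_PH}, for a regular value $t$ each component of $\{G\ge t\}$ is a disc containing exactly one critical point. The components containing a given point exhaust $X$. Hence $X$ is simply connected, $G$ has a single critical point $x_0$, and $\{G\ge t\}$ is connected. As $X$ carries a non-constant positive superharmonic function, it is conformally a disc.

The map $W$ immerses the disc $\{G\ge t\}$ in the plane, so the image of its boundary has rotation index $\pm1$. By Proposition~\ref{Prop_Concave} the curvature of this curve does not vanish. It is therefore a simple convex curve. Counting preimages by means of the degree, we see that $W$ embeds $\{G\ge t\}$ onto a convex set. Letting $t\to0$, we conclude that $W$ embeds $X$ onto a convex domain $\Omega$. By the concavity of $G$, the homothety with centre $W(x_0)$ and ratio $1/2$ maps $\Omega$ into the compact set $W(\{G\ge G(x_0)/2\})$. Thus $\Omega$ is bounded.

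Regarded as a function on $\Omega$, $G$ is a concave solution of
\[
\det\Hess G=4\quad\text{in }\Omega,\qquad G=0\quad\text{on }\partial\Omega.
\]
On every bounded convex domain this problem has exactly one concave solution in $C^\infty(\Omega)\cap C^0(\bar\Omega)$, see~\cite{CY}. It determines
\[
Z=\tfrac12\nabla G,\qquad A_+=\tfrac12(W+Z),\qquad \bar A_-=\tfrac12(W-Z),
\]
and the complex structure is the one for which $A_-$ is a local coordinate.

Conversely, start from this solution on a given $\Omega$ and define $A_\pm$ by the same formulae. The matrix $H=-\frac12\Hess G$ is positive with determinant one. Hence $A_-$ is a local diffeomorphism, and $dA_+=(1-H)(1+H)^{-1}d\bar A_-$. The matrix $(1-H)(1+H)^{-1}$ is symmetric, trace-free and of norm less than one. This means that $A_+$ is a holomorphic function of $A_-$ and that $\kappa^2>0$. The second equation in~\eqref{Eq_Local} is equivalent to~\eqref{Eq_dG}, which holds by the definition of $Z$.
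\end{proof}

\begin{cor}
A regular solution with $P=\varnothing$ is determined by its unordered collection of charges $q_1,\dots,q_L$, up to an isomorphism of $\Sigma$ and a translation $(A_+,A_-)\mapsto(A_++c,A_-+\bar c)$.
\end{cor}
\begin{proof}
Proposition~\ref{Prop_Convex} applies to $X=\Sigma^\circ$. By~\eqref{Eq_DGU},
\[
W=c_++\bar c_-+2i\sum_\ell q_\ell\arg(w-r_\ell).
\]
Replace each $r_\ell$ by the interval of directions at this point. Then $W$ extends to a continuous map from a closed disc onto $\bar\Omega$, which is a homeomorphism between the interiors. The preimage of $z\in\partial\Omega$ is the nested intersection of the closures of the connected sets $W^{-1}(\Omega\cap B_\delta(z))$, so it is connected. Hence the boundary values of $W$ run once around $\partial\Omega$, monotonically. They trace a polygonal line with sides $-2\pi iq_\ell$. A convex polygon is determined up to translation by its sides, taken as vectors for a fixed orientation of the boundary.
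\end{proof}

\begin{ex}\label{Ex_Polygon}
The exceptional puncture allowed by Theorem~\ref{Thm_Main}(ii) does occur. For $L\ge3$ define $A_\pm$ on the unit disc by
\[
dA_+=-\frac{w^{L-2}\,dw}{1-w^L},\qquad dA_-=\frac{dw}{1-w^L},\qquad A_\pm(0)=0,
\]
and define $G$, up to a constant, by~\eqref{Eq_dG}. Both $W$ and $G$ are constant on each arc between consecutive $L$-th roots of unity, and $\kappa^2=0$ there. The rotation by $2\pi/L$ acts as a duality transformation and preserves $G$, so we can normalize $G$ to vanish on all these arcs. The last step in the proof of Proposition~\ref{Prop_Boundary} does not use positivity, and it shows that $G\to0$ at the poles. Thus $G>0$ by the minimum principle, and the solution is regular.

For a divisor $k>1$ of $L$, the quotient by the rotations of order $k$ has one puncture, with $\mu=1/k$ and monodromy of order $k$. Quotients of this kind are studied in~\cite{ABKU}.
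\end{ex}

\begin{ex}\label{Ex_Covers}
By a theorem of Ahlfors~\cite{Ah}, every compact connected Riemann surface $\Sigma$ with non-empty boundary is a branched cover of the closed disc, unramified along the boundary. Pulling back a solution from Example~\ref{Ex_Polygon} without punctures, we obtain a regular solution on $\Sigma$. Here $P$ is the set of ramification points, the monodromy is trivial, and $\mu_p$ is the ramification index. If the origin is not a branch value, then~\eqref{Eq_Euler} is the Riemann--Hurwitz formula. So every bordered surface occurs once branch points are admitted.
\end{ex}

\begin{thebibliography}{AFPRT}

\bibitem[Ah]{Ah} L.~Ahlfors, \emph{Open Riemann surfaces and extremal problems on compact subregions}, Comment. Math. Helv. \textbf{24} (1950), 100--134.

\bibitem[ABKU]{ABKU} F.~Apruzzi, O.~Bergman, H.-C.~Kim and C.~F.~Uhlemann, \emph{Generalized quotients and holographic duals for 5D S-fold SCFTs}, JHEP \textbf{04} (2023), 027.

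\bibitem[AFPRT]{AFPRT} F.~Apruzzi, M.~Fazzi, A.~Passias, D.~Rosa and A.~Tomasiello, \emph{$AdS_6$ solutions of type II supergravity}, JHEP \textbf{11} (2014), 099.

\bibitem[BC]{BC} O.~Baues and V.~Cort\'es, \emph{Realisation of special K\"ahler manifolds as parabolic spheres}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2403--2407.

\bibitem[CY]{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{On the regularity of the Monge--Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$}, Comm. Pure Appl. Math. \textbf{30} (1977), 41--68.

\bibitem[DGKU]{DGKU} E.~D'Hoker, M.~Gutperle, A.~Karch and C.~F.~Uhlemann, \emph{Warped $AdS_6\times S^2$ in Type IIB supergravity I: Local solutions}, JHEP \textbf{08} (2016), 046.

\bibitem[DGU2]{DGU2} E.~D'Hoker, M.~Gutperle and C.~F.~Uhlemann, \emph{Warped $AdS_6\times S^2$ in Type IIB supergravity II: Global solutions and five-brane webs}, JHEP \textbf{05} (2017), 131.

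\bibitem[DGU3]{DGU3} E.~D'Hoker, M.~Gutperle and C.~F.~Uhlemann, \emph{Warped $AdS_6\times S^2$ in Type IIB supergravity III: Global solutions with seven-branes}, JHEP \textbf{11} (2017), 200.

\bibitem[Fr]{Fr} D.~Freed, \emph{Special K\"ahler manifolds}, Comm. Math. Phys. \textbf{203} (1999), 31--52.

\bibitem[Ha]{Ha} A.~Haydys, \emph{Isolated singularities of affine special K\"ahler metrics in two dimensions}, Comm. Math. Phys. \textbf{340} (2015), 1231--1237.

\bibitem[HX]{HX} A.~Haydys and B.~Xu, \emph{Special K\"ahler structures, cubic differentials and hyperbolic metrics}, Selecta Math. (N.S.) \textbf{26} (2020).

\bibitem[J\"o]{Jo} K.~J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. \textbf{127} (1954), 130--134.

\bibitem[SWX]{SWX} Y.~Shi, K.~Wang and B.~Xu, \emph{Polynomial area growth for special K\"ahler metrics}, arXiv:2609.32087.

\bibitem[Uh]{Uh} C.~F.~Uhlemann, \emph{$AdS_6/CFT_5$ with O7-planes}, JHEP \textbf{04} (2020), 113.

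\end{thebibliography}

\end{document}
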